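\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}

\begin{document}
\title[Large gaps between zeta zeros]{A short proof that gaps between zeros of the Riemann zeta-function exceed three times the average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis, we give a short proof that infinitely many gaps between consecutive zeros of the Riemann zeta-function exceed $3.05$ times the average spacing. This contains Bui's bound $3.033$, which was proved on the Generalized Riemann Hypothesis. The proof uses the explicit formula and Mertens' estimate. It needs no asymptotic formula for a divisor sum or a moment of $\zeta(s)$, and no computer.
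\end{abstract}
\maketitle

\section{Introduction}

Suppose that the Riemann Hypothesis (RH) holds, so that each nontrivial zero of $\zeta(s)$ has the form $\frac12+i\gamma$ with $\gamma$ real. Near height $T$ the ordinates are on average $2\pi/\log T$ apart. Writing $\gamma'$ for the ordinate that follows $\gamma$, we put
\[
\lambda=\limsup_{\gamma\to\infty}\,(\gamma'-\gamma)\frac{\log\gamma}{2\pi}.
\]
It is conjectured that $\lambda=\infty$. Bui \bcite{B} proved that $\lambda>3.033$ on the Generalized Riemann Hypothesis (GRH). We give a simple proof of his theorem, in a slightly stronger form.

\begin{theo}
Assume RH. Then $\lambda\geq 9.6/\pi>3.05$.
\end{theo}

Most lower bounds for $\lambda$ rest on an observation of Mueller \bcite{M} and of Montgomery and Odlyzko \bcite{MO}. If no gap is longer than $2\eta$, then the intervals $[\gamma-\eta,\gamma+\eta]$ cover the line, and so
\[
\int W(t)\,dt\leq\sum_\gamma\int_{-\eta}^{\eta}W(\gamma+\alpha)\,d\alpha
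\]
for every weight $W\geq0$. One looks for a weight $W=|H|^2$ that violates this. Conrey, Ghosh and Gonek \bcite{CGG1} took for $H$ a Dirichlet polynomial with divisor coefficients and obtained $\lambda>2.337$ on RH. Dirichlet polynomials of length at most $T$ cannot take this method beyond $3.022$, as Inoue, Kobayashi and Toma \bcite{IKT} have shown.

Three approaches have passed that value. The first includes $\zeta$ as a factor in $H$ and uses GRH to evaluate the sum over zeros. It gave successively $2.68$ \bcite{CGG2}, $3$ \bcite{Ng}, $3.033$ \bcite{B} and $3.072$ \bcite{FW}. The second is Hall's method \bcite{H}, which Bui and Milinovich \bcite{BM} combined with the twisted fourth moment of $\zeta$ to get $3.18$ on RH. The third is due to Durkan and Pearce-Crump \bcite{DPC}, who proved $\lambda>3.638$ on RH. Their $H$ is a sum over reduced fractions $m/n$, with $m,n$ squarefree and of size up to about $T^{1/2}$, and with coefficients symmetric in $m$ and $n$. Each prime then contributes twice, since it may enter the numerator or leave the denominator.

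The paper \bcite{DPC} is the closest to ours, and we take from it the idea of using such fractions. For the coefficients we use the divisor function, in the spirit of \bcite{CGG1}. For large $y$, let
\[
H(t)=\sum_{m,n\leq y}\frac{\mu^2(mn)\,d(mn)}{\sqrt{mn}}\Big(\frac mn\Big)^{it},
\qquad
W(t)=H(t)^2\,\frac{\sin^6(t/T)}{(t/T)^4},
\qquad T=12y^2 .
\]

\begin{rem}
Our constant is not a record, and the point of this note is the proof. In \bcite{DPC} the mean values come from the boundary values of $\log\xi$, by contour integration and matrix norm estimates. The coefficients there depend on the sizes of $m$ and $n$ and on four further sums over their prime factors, and the proof ends with a numerical comparison of two quadratic forms. Here the Fourier transform of the cutoff in $W$ has such small support that all off-diagonal terms vanish, so one application of the explicit formula suffices. This leaves a ratio of two arithmetic sums. We find the ratio by double counting, without evaluating either sum. The numerical work is the addition of four numbers.
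\end{rem}

\section{Main lemmas}

Throughout, $L=\log y$, $z>0$ is fixed, $\eta=z/L$ and $y\to\infty$. Implied constants may depend on $z$, and $p$ always denotes a prime. We write $H(t)=\sum_q b(q)q^{it}$, where $q$ runs over the positive rationals. Thus, for $q=m/n$ in lowest terms,
\[
b(q)=\frac{d(mn)}{\sqrt{mn}}\quad\textrm{if $m,n\leq y$ and $mn$ is squarefree,}
\]
and $b(q)=0$ otherwise. Since $b(q)=b(1/q)$, the entire function $H$ is even, and real on $\mathbb R$. Hence $W$ is entire and even, and $W\geq0$ on $\mathbb R$. Define
\[
\mathscr M_1=\int_{-\infty}^{\infty}W(t)\,dt,\qquad
\mathscr M_2=\sum_\gamma\int_{-\eta}^{\eta}W(\gamma+\alpha)\,d\alpha,
\]
where $\gamma$ runs over the ordinates of both signs, with multiplicity. We also need the finite sums
\[
C(k)=\sum_q b(q)b(kq),\qquad
S=\sum_{k\geq2}\frac{\Lambda(k)\sin(\eta\log k)}{\sqrt k\,\log k}\cdot\frac{C(k)}{C(1)}.
\]

The first lemma passes from zeros to primes.

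\begin{lemm}
On RH we have
\[
\frac{\mathscr M_2}{\mathscr M_1}\leq\frac{2}{\pi}(z-S)+O(L^{-1}).
\]
\end{lemm}

The second evaluates the sum over primes, and is unconditional.

\begin{lemm}
We have
\[
S=4\int_0^1(1-u)^4\,\frac{\sin zu}{u}\,du+o(1).
\]
\end{lemm}

After some preparation in Section 3, we prove these in Sections 4 and 5. The theorem is deduced in Section 6.

\section{Auxiliary lemmas}

Let $\widehat h(\xi)=\int_{-\infty}^{\infty}h(t)e^{-i\xi t}dt$. We quote the following case of the Guinand--Weil explicit formula (see, for example, Lemma 1 of \bcite{GG}).

\begin{lemm}
Assume RH. Let $h$ be an even entire function, real on $\mathbb R$, with $h(t)\ll(1+|t|)^{-2}$ for $|\Im t|\leq1$. Then
\[
\sum_\gamma h(\gamma)=2h(\tfrac i2)+\frac1{2\pi}\int_{-\infty}^{\infty}h(t)\Omega(t)\,dt-\frac1\pi\sum_{k\geq2}\frac{\Lambda(k)}{\sqrt k}\,\widehat h(\log k),
\]
where $\Omega(t)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$.
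\end{lemm}

The next lemma gives $\widehat W(\log k)$ exactly, and shows that the mass of $W$ lies at heights $|t|\asymp T$.

\begin{lemm}
We have $\mathscr M_1\asymp TC(1)$,
\begin{equation}\label{exact}
\widehat W(\log k)=\frac{C(k)}{C(1)}\,\mathscr M_1\qquad(k=1,2,\ldots),
\end{equation}
and
\begin{equation}\label{mass}
\int_{-\infty}^{\infty}\Big(\frac{t^2}{T^2}+\frac{T^2}{t^2}\Big)W(t)\,dt\ll\mathscr M_1.
\end{equation}
\end{lemm}

\begin{proof}
Let $q=m/n$ and $q'=m'/n'$ lie in the support of $b$. The fraction $kq/q'=kmn'/(m'n)$ has denominator at most $y^2$. So either it equals $1$, or
\[
|\log(kq/q')|\geq\log(1+y^{-2})>\frac{1}{2y^2}=\frac6T.
\]
Therefore, if $w$ is integrable and $\widehat w$ is supported in $[-6,6]$, then
\begin{equation}\label{orth}
\int_{-\infty}^{\infty}w\Big(\frac tT\Big)H(t)^2k^{-it}dt
=T\sum_{q,q'}b(q)b(q')\,\widehat w\Big(T\log\frac{kq}{q'}\Big)
=T\,\widehat w(0)\,C(k).
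\end{equation}
The functions $w_0(v)=(\sin v/v)^2$ and $w_1(v)=w_0(v)^2\sin^2v$ have Fourier transforms supported in $[-2,2]$ and $[-6,6]$, respectively. Since $W(t)=w_1(t/T)H(t)^2$, the choice $w=w_1$ gives the first two assertions. For the third, note that
\[
(v^2+v^{-2})\,w_1(v)=\Big(\sin^4v+\frac{\sin^4v}{v^4}\Big)w_0(v)\leq2w_0(v),
\]
and use \eqref{orth} with $w=w_0$ and $k=1$.
\end{proof}

Our only information on the distribution of primes is Mertens' estimate $\sum_{p\leq X}(\log p)/p=\log X+O(1)$, valid for $X\geq1$. From now on we write
\[
u_p=\frac{\log p}{L}\qquad\textrm{and}\qquad x=\frac{\log m}{L}.
\]

\begin{lemm}
Uniformly for positive integers $m,n\leq y$ and $f\in C^1([0,1])$, we have
\[
\sum_{\substack{p\leq y/m\\p\nmid mn}}\frac{u_pf(u_p)}{p}=\int_0^{1-x}f(u)\,du+O\Big(\frac{\max|f|+\max|f'|}{\sqrt L}\Big).
\]
\end{lemm}

\begin{proof}
By Cauchy's inequality,
\[
\sum_{p\mid mn}\frac{\log p}{p}\leq(\log mn)^{1/2}\Big(\sum_p\frac{\log p}{p^2}\Big)^{1/2}\ll\sqrt L.
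\]
Mertens' estimate therefore gives $\sum_{p\leq y^v,\ p\nmid mn}u_p/p=v+O(L^{-1/2})$ for $0\leq v\leq1$. Partial summation finishes the proof.
\end{proof}

\section{Proof of Lemma 2.1}

We apply Lemma 3.1 to
\[
h(t)=\int_{-\eta}^{\eta}W(t+\alpha)\,d\alpha,\qquad
\widehat h(\xi)=\frac{2\sin\eta\xi}{\xi}\,\widehat W(\xi).
\]
This is allowed because, for each $y$, the function $H$ is bounded in the strip $|\Im t|\leq1$. The sum over zeros is $\mathscr M_2$. By \eqref{exact}, the term involving $\Lambda(k)$ is exactly $-\frac2\pi S\mathscr M_1$.

By Stirling's formula, for real $t$ and $|\alpha|\leq\eta$,
\[
\Omega(t-\alpha)=\log(2+|t|)+O(1)\leq2L+O(1+t^2/T^2).
\]
Since $W\geq0$, it follows from \eqref{mass} that
\[
\frac1{2\pi}\int_{-\infty}^{\infty}h(t)\Omega(t)\,dt
=\frac1{2\pi}\int_{-\infty}^{\infty}W(t)\int_{-\eta}^{\eta}\Omega(t-\alpha)\,d\alpha\,dt
\leq\Big(\frac{2z}{\pi}+O(L^{-1})\Big)\mathscr M_1.
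\]

Finally, $H$ has at most $y^2$ terms, each with $q\geq1/y$. So $|H(\frac i2+\alpha)|^2\leq y^3C(1)$ by Cauchy's inequality. As $w_1(v)\ll|v|^2$ for complex $v$ near $0$, we get
\[
h(\tfrac i2)\ll T^{-2}y^3C(1)\ll\mathscr M_1/T.
\]
Adding the three terms proves the lemma. \qed

\section{Proof of Lemma 2.2}

For a function $F$ of the reduced fraction $q=m/n$, define the average
\[
\langle F\rangle=\frac1{C(1)}\sum_qb(q)^2F(q),
\]
so that $\langle1\rangle=1$. We shall use the relation
\begin{equation}\label{step}
b(pq)=\frac{2}{\sqrt p}\,b(q)\qquad(p\leq y/m,\ \ p\nmid mn).
\end{equation}

\subsection{Reduction to an average}

If $b(q)\neq0$, then the exponent of any prime in $q$ is $-1$, $0$ or $1$. Hence $C(p^j)=0$ for $j\geq3$. Each nonzero term of $C(p^2)$ has the form $b(q/p)b(pq)=4b(q)^2/p$, where $p$ has exponent $0$ in $q$. Thus $0\leq C(p^2)\leq4C(1)/p$, and the squares of primes contribute $\ll\eta\sum_p(\log p)/p^2\ll L^{-1}$ to $S$.

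In a nonzero term $b(q)b(pq)$ of $C(p)$, the exponent of $p$ in $q$ is $0$ or $-1$. The involution $q\mapsto1/(pq)$ exchanges these two cases and preserves $b(q)b(pq)$. So $C(p)$ is twice the sum of the terms with exponent $0$. By \eqref{step}, and Lemma 3.3 with $f(u)=(\sin zu)/u$,
\begin{equation}\label{S}
S=4\bigg\langle\sum_{\substack{p\leq y/m\\p\nmid mn}}\frac{\sin zu_p}{p}\bigg\rangle+o(1)
=4\bigg\langle\int_0^{1-x}\frac{\sin zu}{u}\,du\bigg\rangle+o(1).
\end{equation}

\subsection{Evaluation of the average}

It remains to find the distribution of $x$. We use Chebyshev's device of expanding a logarithm over prime divisors, as Wirsing \bcite{Wi} did for mean values of multiplicative functions. Since $m$ is squarefree, $x=\sum_{p\mid m}u_p$. Fix an integer $j\geq1$. Replacing $m$ by $pm$, and then using \eqref{step} and Lemma 3.3, we obtain
\begin{equation}\label{count}
\langle x^j\rangle
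=\bigg\langle\sum_{p\mid m}u_p\,x^{j-1}\bigg\rangle
=\bigg\langle\sum_{\substack{p\leq y/m\\p\nmid mn}}\frac{4u_p}{p}(x+u_p)^{j-1}\bigg\rangle
=\frac4j\big(1-\langle x^j\rangle\big)+o(1).
\end{equation}
Solving this equation gives
\[
\langle x^j\rangle\to\frac4{j+4}=\int_0^14v^3\cdot v^j\,dv.
\]
Thus $\langle G(x)\rangle\to\int_0^14v^3G(v)\,dv$ for every polynomial $G$, and by uniform approximation for every continuous $G$ on $[0,1]$. In particular, the last average in \eqref{S} tends to
\[
\int_0^14v^3\int_0^{1-v}\frac{\sin zu}{u}\,du\,dv=\int_0^1(1-u)^4\,\frac{\sin zu}{u}\,du.
\]
This proves the lemma. \qed

\section{Deduction of Theorem 1.1}

Suppose that $\lambda<2z/\pi$. Let $t\geq T/L$, and let $\gamma\leq t<\gamma'$ be consecutive ordinates. As $\lambda$ is finite, we have $\gamma\geq t-1$ for large $y$, so $\log\gamma\geq(2+o(1))L$. Hence, for large $y$ and uniformly in $t$,
\[
\gamma'-\gamma\leq\big(\lambda+o(1)\big)\frac{\pi}{L}<2\eta.
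\]
The ordinates are symmetric about $0$, so every real $t$ with $|t|\geq T/L$ lies within $\eta$ of an ordinate. By \eqref{mass}, the range $|t|<T/L$ contributes $O(\mathscr M_1/L^2)$ to $\mathscr M_1$. Therefore $\mathscr M_2\geq(1+o(1))\mathscr M_1$. Comparing this with Lemmas 2.1 and 2.2 and letting $y\to\infty$, we find that
\begin{equation}\label{final}
\pi\leq2z-8I,\qquad\textrm{where}\quad I=\int_0^1(1-u)^4\,\frac{\sin zu}{u}\,du.
\end{equation}

For $v\geq0$ we have $\sin v\geq v-v^3/3!+v^5/5!-v^7/7!$. The integrals of $1,u^2,u^4,u^6$ against $(1-u)^4$ over $[0,1]$ are $\frac15,\frac1{105},\frac1{630},\frac1{2310}$. So at $z=4.8$,
\[
I\geq\frac z5-\frac{z^3}{630}+\frac{z^5}{75600}-\frac{z^7}{11642400}
>0.96-0.176+0.033-0.006>0.81.
\]
Then $2z-8I<3.12<\pi$, which contradicts \eqref{final}. Hence $\lambda\geq9.6/\pi=3.055\ldots$, and the theorem is proved. \qed

\begin{rem}
Although it is not needed for the theorem, inserting a polynomial weight, as in \bcite{BMN}, gives $\lambda>3.5$ on RH, still by hand. Put $x'=(\log n)/L$ and $P(v)=6-5v$, and multiply $b(m/n)$ by $P(x)P(x')$. Lemmas 3.2 and 2.1 still hold, since their proofs use only that the coefficients are real, symmetric and supported on $m,n\leq y$. As $1\leq P\leq6$ on $[0,1]$, the squares of primes remain negligible. With $\langle\cdot\rangle$ denoting the original average, \eqref{S} becomes
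\[
S=\frac{4}{\langle P(x)^2P(x')^2\rangle}\bigg\langle P(x')^2P(x)\int_0^{1-x}P(x+u)\frac{\sin zu}{u}\,du\bigg\rangle+o(1).
\]
The substitution in \eqref{count} leaves $n$ fixed, so a factor $(x')^l$ may be carried through it. This gives $\langle x^j(x')^l\rangle\to16/((j+4)(l+4))$ for all integers $j,l\geq0$. Hence Lemma 2.2 and \eqref{final} hold with $(1-u)^4$ replaced by the nonnegative function
\[
\frac{\int_0^{1-u}v^3P(v)P(v+u)\,dv}{\int_0^1v^3P(v)^2\,dv}=\frac{9(1-u)^4+3(1-u)^5-5(1-u)^6}{7}.
\]
The integrals of $1,u^2,u^4,u^6$ against it are $\frac{111}{490},\frac{211}{17640},\frac{67}{32340},\frac{23}{40040}$. At $z=5.5$ we get $I>1.2459-0.3317+0.0868-0.0174>0.983$, so $2z-8I<3.136<\pi$. Thus $\lambda\geq11/\pi>3.5$.
\end{rem}

\end{document}
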